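\documentclass[12pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\RR}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title[Syzygies of toric ideals and degrees of generators]{Syzygies of toric ideals in terms of the degrees of their generators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The subadditivity problem asks whether the maximal degrees $t_i$ in the minimal free resolution of an ideal satisfy $t_{a+b}\le t_a+t_b$. This is true for monomial ideals, and we show that it is false for toric ideals. Over any field, $t_2$ can grow like $t_1^2$ in codimension $5$, can be exponential in $t_1$ and in the number of variables, and can be arbitrarily large for toric ideals generated by quadrics. We also prove that a lattice ideal of codimension $c$ generated in degree at most $d$ has regularity $O_c(d^{\lceil c/2\rceil})$, while our examples reach the order $d^{\lfloor (c+7)/6\rfloor}$.
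\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Bbbk$ be a field and let $I$ be a homogeneous ideal of $S=\Bbbk[x_1,\dots,x_n]$. We write
\[
t_i(I):=\max\{j\mid \Tor_i^S(S/I,\Bbbk)_j\neq0\}.
\]
Thus $t_1(I)$ is the largest degree of a minimal generator, and the \emph{Castelnuovo--Mumford regularity} of $I$ is $\reg I=\max_{i\ge1}(t_i(I)-i+1)$. One says that $I$ satisfies \emph{subadditivity} if $t_{a+b}(I)\le t_a(I)+t_b(I)$ for all $a,b\geq1$.

Subadditivity fails in general, even for Cohen--Macaulay ideals \cite{EHU} and for Gorenstein ideals \cite{McS}, so it is studied for classes of ideals with more structure; see the survey \cite{McC}. Avramov, Conca and Iyengar \cite{ACI} conjectured it for Koszul algebras. Adiprasito, Bj\"orner, Hakavuori, Margaritis and Welker \cite{ABHMW} proved it for monomial ideals. The Betti numbers of toric ideals have a simplicial description much like that of monomial ideals, but to our knowledge the following question has remained open.

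\begin{question}\label{q:sub}
Do toric ideals satisfy subadditivity?
\end{question}

Behind it lies the older problem of bounding the regularity by the degree $d$ of the generators \cite{BM}. The growth can be doubly exponential in $n$ for binomial ideals \cite{MM,BM} and for prime ideals \cite{MP}. For smooth complex varieties of codimension $c$, on the other hand, the regularity is at most $c(d-1)+1$ \cite{BEL}. Peeva and Sturmfels \cite[\S7]{PS} showed that a toric ideal of codimension $2$ has regularity less than $2d$, however singular the variety may be. This suggests a second question.

\begin{question}\label{q:lin}
Is the regularity of a toric ideal of fixed codimension bounded by a linear function of the largest degree of a minimal generator?
\end{question}

Our main result gives a negative answer to both questions.

\begin{theorem}\label{thm:main}
Let $k\ge1$ and $m\ge2$. Over any field, there is a homogeneous toric ideal $I$ of codimension $6k-1$ in $6k+6$ variables such that
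\[
t_1(I)\le 130\,km\qquad\text{and}\qquad t_2(I)\ge m^{k+1}+m^k+1 .
\]
\end{theorem}

For $k=1$ we obtain toric ideals of codimension $5$ in $12$ variables for which $t_2$ grows like $t_1^2$. For $m=2$ we obtain toric ideals for which $t_1$ is at most linear and $t_2$ is exponential in the number of variables. Passing to Veronese subrings gives the following.

\begin{corollary}\label{cor:quadrics}
There are projective toric varieties of dimension $7$ whose ideals are generated by quadrics and have arbitrarily large $t_2$.
\end{corollary}

In the other direction, the best general bound we know of is $\reg I\le \frac n2\cdot c\cdot\deg I$ for a toric ideal of codimension $c$ \cite[(7.2)]{PS}; see \cite{CH} for a recent bound that depends on $\deg I$ alone. B\'ezout's theorem gives $\deg I\le d^c$, and at most $2cd$ variables occur in the minimal generators of $I$, so this yields $\reg I\le c^2d^{c+1}$. We roughly halve the exponent.

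\begin{theorem}\label{thm:upper}
For each $c\ge1$ there is a constant $C(c)$ with the following property. If $I$ is a homogeneous lattice ideal of codimension $c$, in any number of variables over any field, and $t_1(I)\le d$, then $t_i(I)\le C(c)\,d^{\lceil c/2\rceil}$ for all $i$. In particular, $\reg I\le C(c)\,d^{\lceil c/2\rceil}$.
\end{theorem}

For $c=2$ this recovers the linear bound of Peeva and Sturmfels, with a worse constant. Let $\rho_c(d)$ be the largest regularity of a homogeneous toric ideal of codimension $c$ generated in degree at most $d$.

\begin{corollary}\label{cor:rho}
For each $c\geq5$ there are positive constants $C',C$ such that, for all large $d$,
\[
C'd^{\lfloor (c+7)/6\rfloor}\le\rho_c(d)\le C\,d^{\lceil c/2\rceil}.
\]
\end{corollary}

The exponent of $d$ therefore grows linearly with the codimension. We do not determine it exactly, and we leave Question~\ref{q:lin} open in codimensions $3$ and $4$.

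Parts of our arguments resemble the work of Cranford, Peng and Srinivasan \cite{CPS}, which builds on \cite{PS}. In codimension $2$, those papers sort the Gale vectors into four classes according to the vertex of a syzygy quadrangle that they support, and merge the variables within each class. The chosen syzygy keeps its degree, and one accounts for what is lost in the process. The purpose there is to compare the regularity with the degree of the variety. We compare it with the degrees of the generators instead. For Theorem~\ref{thm:main}, we design a lattice in which merging three classes of variables exhibits a syzygy of large degree. For Theorem~\ref{thm:upper}, we work with at most $2^c$ lattice points, and we discard the Gale vectors supporting one point at a time while bounding the degree lost at each step.

\subsection*{Outline}
Section~\ref{sec:prelim} fixes notation. In Section~\ref{sec:triangle} we define our lattices and find the large syzygy. In Section~\ref{sec:gens} we bound the degrees of their generators, which proves Theorem~\ref{thm:main} and Corollary~\ref{cor:quadrics}. Section~\ref{sec:fibers} studies the fibers of an arbitrary lattice ideal generated in degree at most $d$, and Section~\ref{sec:upper} deduces Theorem~\ref{thm:upper} and Corollary~\ref{cor:rho}. Section~\ref{sec:future} lists some remaining questions.

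\section{Preliminaries}\label{sec:prelim}

Inequalities between vectors are taken coordinatewise. For $v\in\RR^n$ we write $v=v^+-v^-$ for the decomposition into positive and negative parts, and we set $|v|:=\sum_j|v_j|$. We identify a monomial with its exponent vector.

Let $\cL\subseteq\ZZ^n$ be a lattice of rank $c$ whose elements have coordinate sum $0$. Its \emph{lattice ideal}
\[
I_\cL:=\langle x^p-x^q\mid p,q\in\NN^n,\ p-q\in\cL\rangle
\]
is homogeneous of codimension $c$. If $\ZZ^n/\cL$ is torsion-free, then $I_\cL$ is prime and is called \emph{toric}. A \emph{fiber} is a set $W=(p+\cL)\cap\NN^n$ with $p\in\NN^n$. It is finite, and its \emph{degree} is $|p|$.

Choose an $n\times c$ matrix $B$ whose columns are a basis of $\cL$. Its rows are the \emph{Gale vectors}. The map $u\mapsto p-Bu$ identifies $W$ with the lattice points of the polytope $\{u\in\RR^c\mid Bu\le p\}$. A point of $W$ has $j$th coordinate $0$ exactly when it lies on the $j$th defining hyperplane, in which case we say that the $j$th Gale vector supports it.

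Let $\Delta_W$ be the simplicial complex generated by the supports of the elements of $W$. We use two standard facts; see \cite[Chapters 7 and 9]{MS} and \cite[Chapter 5]{Stu}.

\begin{lemma}\label{lem:betti}
The component of $\Tor_i^S(S/I_\cL,\Bbbk)$ in the $(\ZZ^n/\cL)$-degree of $W$ is isomorphic to $\widetilde H_{i-1}(\Delta_W;\Bbbk)$.
\end{lemma}

In particular, $I_\cL$ has a minimal generator in the degree of $W$ if and only if $\Delta_W$ is disconnected.

\begin{lemma}\label{lem:moves}
Suppose $t_1(I_\cL)\le d$, and call $v\in\cL$ a \emph{move} if $|v|\le 2d$. Then any two points of a fiber are joined by a sequence of points of that fiber in which consecutive points differ by a move. In particular, the moves generate $\cL$.
\end{lemma}

\section{Reduction to the boundary of a triangle}\label{sec:triangle}

In this section and the next, the index $i$ is taken modulo $3$. The following lemma plays the role of the reduction in \cite[\S5]{CPS}.

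\begin{lemma}\label{lem:merge}
Let $W$ be a fiber of degree $\delta$, and let $(Q_0,Q_1,Q_2)$ be a partition of the variables. Suppose that
\begin{enumerate}
\item no monomial of $W$ involves variables from all three classes, and
\item there are variables $\ell_i\in Q_i$ such that each product $\ell_i\ell_{i+1}$ divides a monomial of $W$.
\end{enumerate}
Then $t_2(I_\cL)\ge\delta$.
\end{lemma}

\begin{proof}
By (1), sending every variable of $Q_i$ to $i$ defines a simplicial map from $\Delta_W$ to the boundary of a triangle. By (2), the map $i\mapsto\ell_i$ is a simplicial section of it. Hence $\widetilde H_1(\Delta_W;\Bbbk)\ne0$, and Lemma~\ref{lem:betti} applies.
\end{proof}

Fix $k\ge1$ and $m\ge2$, and put $D:=m^k$. We use the $6k+6$ variables
\[
\ell_i,\quad s_i,\quad a_{i,r},\quad b_{i,r}\qquad(i\in\ZZ/3,\ 0\le r\le k-1).
\]
For a vector $v$ and a variable $x$, let $v[x]$ be the corresponding coordinate. Define linear forms
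\begin{align*}
\alpha_i(v)&:=\sum_r m^r\,v[a_{i,r}], & \mu_i(v)&:=\alpha_i(v)+\beta_i(v),\\
\beta_i(v)&:=\sum_r m^r\,v[b_{i,r}], & \nu_i(v)&:=v[\ell_i]+\sum_r\bigl(v[a_{i,r}]+v[b_{i,r}]\bigr).
\end{align*}

\begin{definition}\label{def:lattice}
Let $\cL_{k,m}\subseteq\ZZ^{6k+6}$ be the lattice of vectors $v$ satisfying, for all $i$,
\begin{subequations}
\begin{align}
\alpha_i(v)+\beta_{i+1}(v)&=D\,v[s_i],\label{eq:side}\\
\nu_i(v)&=(m+1)\,\mu_i(v),\label{eq:corner}\\
v[s_0]+v[s_1]+v[s_2]&=0.\label{eq:token}
\end{align}
\end{subequations}
Write $I_{k,m}$ for its lattice ideal.
\end{definition}

These seven equations are independent: $\ell_i$ occurs only in the $i$th equation \eqref{eq:corner}, and among the remaining four equations $a_{i,0}$ occurs only in the $i$th equation \eqref{eq:side}. They imply
\begin{equation}\label{eq:summu}
\mu_0(v)+\mu_1(v)+\mu_2(v)=0,
\end{equation}
so the coordinate sum $\sum_i(\nu_i(v)+v[s_i])$ vanishes. Since $\cL_{k,m}$ is the kernel of an integer matrix, $I_{k,m}$ is a homogeneous toric ideal of codimension $6k-1$. It contains the following binomials, each of degree at most $m+1$:
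\begin{itemize}
\item the \emph{carries} $a_{i,r}^m-a_{i,r+1}\ell_i^{m-1}$ and $b_{i,r}^m-b_{i,r+1}\ell_i^{m-1}$, for $r\le k-2$;
\item the \emph{slides} $a_{i,0}\,\ell_i^m-b_{i+1,0}\,\ell_{i+1}^m$;
\item the \emph{jumps} $s_i\,a_{i,k-1}^m-s_{i-1}\,b_{i,k-1}^m$;
\item the \emph{rotation} $\prod_i a_{i,k-1}-\prod_i b_{i,k-1}$.
\end{itemize}

\begin{remark}
Picture a triangle whose $i$th side joins the corners $i$ and $i+1$. A token $s_i$ on that side carries a mass $D$, split as $\alpha_i+\beta_{i+1}$ between the two ends. A slide shifts one unit of mass along the side. Once all the mass is at a corner, the token can jump to the next side. The masses are stored in base $m$, so that a jump has small degree although $D$ is large. The use of binomials as counters goes back to Mayr and Meyer \cite{MM}. The difficulty in the toric setting is that one cannot choose the generators: every relation in the lattice belongs to the ideal.
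\end{remark}

\begin{proposition}\label{prop:t2}
We have $t_2(I_{k,m})\ge(m+1)D+1$.
\end{proposition}

\begin{proof}
Let $W_0$ be the fiber of the monomial $s_0a_{0,0}^D\ell_0^{mD}$, which has degree $(m+1)D+1$. It consists of the nonnegative integer vectors $p$ that satisfy \eqref{eq:side} and \eqref{eq:corner} and have $\sum_ip[s_i]=1$. Let $Q_i$ be the set of variables with first index $i$.

Take $p\in W_0$, and let $i$ be the index with $p[s_i]=1$. Then $p[s_{i+1}]=p[s_{i+2}]=0$, so \eqref{eq:side} gives $\beta_{i+2}(p)=\alpha_{i+2}(p)=0$. Now \eqref{eq:corner} gives $\nu_{i+2}(p)=0$. Thus $p$ involves no variable of $Q_{i+2}$. On the other hand, $W_0$ contains
\begin{equation}\label{eq:sidepoints}
s_i\,a_{i,0}^{\,j}\,b_{i+1,0}^{\,D-j}\,\ell_i^{\,mj}\,\ell_{i+1}^{\,m(D-j)}\qquad(0\le j\le D),
\end{equation}
and for $j=1$ this is divisible by $\ell_i\ell_{i+1}$. We conclude by Lemma~\ref{lem:merge}.
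\end{proof}

\section{Degrees of the generators: Proof of Theorem~\ref{thm:main}}\label{sec:gens}

Let $W$ be a fiber of $\cL_{k,m}$ of degree $\delta>m+1$ such that $\Delta_W$ is disconnected. Our goal is to bound $\delta$. Call two monomials of $W$ \emph{linked} if their supports lie in the same component of $\Delta_W$. Monomials with a common variable are linked. Since $\delta>m+1$, applying a carry, a slide, a jump or the rotation to a monomial of $W$, in either direction, produces a monomial linked to it.

Choose $p,q\in W$ that are not linked. Replacing $a_{i,r}^m$ by $a_{i,r+1}\ell_i^{m-1}$ lowers the total degree in the variables $a$ and $b$, and similarly for $b_{i,r}^m$. After finitely many carries we may therefore assume that
\begin{equation}\label{eq:reduced}
\text{the exponents of $a_{i,r}$ and $b_{i,r}$ in $p$ and in $q$ are at most $m-1$ for $r\le k-2$.}
\end{equation}
Note that $p$ and $q$ have disjoint supports.

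\begin{lemma}\label{lem:ell}
In at least one of $p$ and $q$, all of $\ell_0,\ell_1,\ell_2$ have exponent at most $km$.
\end{lemma}

\begin{proof}
Suppose $p[\ell_i]>km$. Then $q[\ell_i]=0$, so $\nu_i(q)\le\mu_i(q)$. Applying \eqref{eq:corner} to $p-q$ gives
\[
(m+1)\mu_i(p)=\nu_i(p)+(m+1)\mu_i(q)-\nu_i(q)\ge\nu_i(p)>0 .
\]
Hence $p$ is divisible by some $a_{i,r}$ or $b_{i,r}$. Undo $r$ carries to produce $a_{i,0}$ or $b_{i,0}$, and then apply a slide. This uses up at most $(k-1)(m-1)+m\le km$ factors $\ell_i$. The resulting monomial is linked to $p$, and it is divisible by $\ell_i$ and by one of $\ell_{i+1},\ell_{i-1}$.

Thus the component of $p$ contains two of the three vertices $\ell_0,\ell_1,\ell_2$. If $q$ also had an exponent $q[\ell_j]>km$, then its component would contain two of them as well, and the two components would meet.
\end{proof}

We assume from now on that $q[\ell_i]\le km$ for all $i$. Put
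\[
v:=p-q,\qquad h:=m^{k-1},\qquad A_i:=v[a_{i,k-1}],\qquad B_i:=v[b_{i,k-1}].
\]
By \eqref{eq:reduced},
\begin{equation}\label{eq:top}
|\alpha_i(v)-hA_i|<h\qquad\text{and}\qquad|\beta_i(v)-hB_i|<h.
\end{equation}

\begin{lemma}\label{lem:balance}
For all $i$, we have $|A_i+B_i|\le 6k$ and $\bigl|A_i-A_{i+1}-m\,v[s_i]\bigr|\le 6k+1$.
\end{lemma}

\begin{proof}
Write $\mu_i$ for $\mu_i(v)$, and suppose that $\mu_i<0$. By \eqref{eq:top}, we have $A_i+B_i>\mu_i/h-2\ge\mu_i-2$. Using \eqref{eq:corner}, \eqref{eq:reduced} and $v[\ell_i]\ge-km$, we find
\[
(m+1)\mu_i=\nu_i(v)>-km+(\mu_i-2)-2(k-1)(m-1)\ge\mu_i-3km .
\]
Hence $\mu_i>-3k$ for every $i$. By \eqref{eq:summu}, it follows that $|\mu_i|\le6k-2$ for every $i$, and then \eqref{eq:top} gives $|A_i+B_i|\le6k$.

Since $D=mh$, equations \eqref{eq:side} and \eqref{eq:top} give $\bigl|A_i+B_{i+1}-m\,v[s_i]\bigr|\le1$. The second inequality follows from this and the first.
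\end{proof}

\begin{lemma}\label{lem:topdigits}
For all $i$, we have $|A_i|\le m+18k+2$.
\end{lemma}

\begin{proof}
We use only the conclusions of Lemma~\ref{lem:balance}, which are symmetric in $p$ and $q$. It therefore suffices to derive a contradiction from $A_i>m+18k+2$.

Suppose first that $A_j>6k$ for all $j$. Then $B_j<0$ for all $j$. Applying the rotation to $p$ gives a monomial that shares the variable $b_{0,k-1}$ with $q$, so $p$ and $q$ are linked, a contradiction.

So $A_j\le6k$ for some $j$. We claim that there is an index $l$ with
\[
A_l>m+6k\qquad\text{and}\qquad A_l-A_{l+1}>6k+1 .
\]
If $A_i-A_{i+1}>6k+1$, take $l=i$. Otherwise $A_{i+1}>m+12k+1$, which forces $A_{i+2}\le6k$, and we take $l=i+1$.

By Lemma~\ref{lem:balance}, we have $v[s_l]>0$ and $B_l<0$. Thus $p$ is divisible by $s_la_{l,k-1}^m$, and applying a jump to $p$ gives a monomial that shares $b_{l,k-1}$ with $q$. This is again a contradiction.
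\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $I=I_{k,m}$. The bound on $t_2$ is Proposition~\ref{prop:t2}. By Lemma~\ref{lem:betti}, it remains to show that $\delta\le130km$ in the situation of this section.

Lemmas~\ref{lem:balance} and~\ref{lem:topdigits} show that $|A_i|$ and $|B_i|$ are at most $m+24k+2$. They also give $m\,|v[s_i]|\le2m+42k+5$, so $|v[s_i]|\le21k+5$. Since $p$ and $q$ have disjoint supports, we have $q=v^-$. Adding up its coordinates,
\begin{align*}
\delta&\le3km+6(k-1)(m-1)+6(m+24k+2)+3(21k+5)\\
&\le 9km+207k+27\le126\,km.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:quadrics}]
Let $k=1$ and $m\ge260$, and put $e:=130m$. Adjoin a new variable $y$ to obtain the ring $R:=S[y]/I_{1,m}S[y]$, which has Krull dimension $8$. The Veronese subring $R^{(e)}$ is a standard graded toric ring. Its variables correspond to the fibers of degree $e$ of $R$. The ring $S[y]^{(e)}$ is defined by quadrics. Since $t_1(I_{1,m})\le e$, its quotient $R^{(e)}$ is obtained from it by killing linear forms. Hence the toric ideal $J$ of $R^{(e)}$ is generated by quadrics.

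Let $W_0$ and $Q_i$ be as in Proposition~\ref{prop:t2}. Choose $0\le f<e$ so that the degree of $y^fW_0$ is divisible by $e$, and let $W'$ be the corresponding fiber of $J$. Choose a representative monomial in each fiber of degree $e$ of $R$, with $\ell_i^e$ representing its own fiber. (These three fibers are distinct by \eqref{eq:corner}.) The variable $y^e$ of $R^{(e)}$ does not occur in $W'$, and we assign it to any class. For each other variable of $R^{(e)}$, pick an $i$ such that its representative involves a variable of $Q_i$, and assign it to the $i$th class.

Replacing the variables in a monomial of $W'$ by their representatives gives a monomial of $y^fW_0$. Hence condition (1) of Lemma~\ref{lem:merge} holds for $W'$. The monomial \eqref{eq:sidepoints} with $j=\lfloor m/2\rfloor$ is divisible by $\ell_i^e\ell_{i+1}^e$, so condition (2) holds too. Therefore $t_2(J)\ge(m^2+m+1)/e>m/130$.
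\end{proof}

\section{Fibers of a lattice ideal generated in low degree}\label{sec:fibers}

In this section, $\cL$ is an arbitrary lattice of rank $c$ with $t_1(I_\cL)\le d$, and moves are as in Lemma~\ref{lem:moves}. The letter $C$ denotes constants depending only on $c$, which may change from line to line. We also fix
\[
\kappa:=4(c+1)\qquad\text{and}\qquad N:=2^{c+3}c .
\]

Fix a fiber $W$, and let $P:=(W+\RR\cL)\cap\RR^n_{\ge0}$ be the corresponding real polytope. We will find a point of $W$ whose supporting Gale vectors account for only a small part of the degree of any monomial of $W$.

Recall the classical fact that if $g$ is the centroid of an $r$-dimensional polytope with $r\geq 1$, and $x$ is a point of the polytope, then so is $g+(g-x)/r$. For a polytope in $\RR^n_{\ge0}$ of dimension at most $c$, this gives
\begin{equation}\label{eq:centroid}
x\le(c+1)\,g .
\end{equation}

\subsection{Covering a fiber by pieces}

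\begin{definition}\label{def:piece}
A \emph{piece} of $W$ is a pair $(y,A)$, where $y\in W$ and $A\subseteq\RR\cL$ is a linear subspace, with the following properties:
\begin{enumerate}
\item $A$ is spanned by moves;
\item $A$ is spanned by vectors $v\in\cL$ with $y+4cv\ge0$;
\item every $v\in\cL$ with $y+Nv\ge0$ lies in $A$;
\item every $x\in P\cap(y+A)$ satisfies $x\le\kappa y$.
\end{enumerate}
The piece \emph{contains} a point $p$ if $p\in y+A$.
\end{definition}

\begin{lemma}\label{lem:cover}
Every $p\in W$ is contained in a piece.
\end{lemma}

\begin{proof}
For $y\in W$ and an integer $M\ge1$, let $A_M(y)$ be the real span of
\[
\{v\in\cL\mid y+Mv\ge0\}=\{v\in\cL\mid\lfloor y/M\rfloor+v\ge0\}.
\]
This set contains $0$ and is a translate of a fiber. By Lemma~\ref{lem:moves}, the space $A_M(y)$ is spanned by moves. Thus $(y,A_M(y))$ satisfies (1)--(3) whenever $4c\le M\le N$.

Put $N_i:=N/2^i$ for $0\le i\le c+1$, so that $N_i\ge4c$. Starting from $y_0:=p$, we define points $y_i\in W$ and spaces $A_i:=A_{N_i}(y_i)$. Given $y_i$, choose a basis $v_1,\dots,v_r\in\cL$ of $A_i$ with $v_j\ge-y_i/(4c)$. Let $g_i$ be the centroid of $P\cap(y_i+A_i)$, write $(g_i-y_i)/4=\sum_j\theta_jv_j$, and set
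\[
y_{i+1}:=y_i+\sum_j\lceil\theta_j\rceil v_j
=\tfrac34y_i+\tfrac14g_i+\sum_j(\lceil\theta_j\rceil-\theta_j)v_j
\ge\tfrac12y_i+\tfrac14g_i .
\]
Then $y_{i+1}\in W$. If $y_i+N_iv\ge0$, then $y_{i+1}+N_{i+1}v\ge\frac12(y_i+N_iv)\ge0$. Hence $A_i\subseteq A_{i+1}$.

It follows that $A_i=A_{i+1}$ for some $i\le c$. For this $i$, the affine space $y_{i+1}+A_{i+1}=y_i+A_i$ contains $p$. By \eqref{eq:centroid}, each point of $P$ in this space is at most $(c+1)g_i\le\kappa y_{i+1}$. So $(y_{i+1},A_{i+1})$ also satisfies (4).
\end{proof}

\subsection{Pieces of large dimension}

\begin{lemma}\label{lem:large}
Suppose that $W$ has a piece $(y,A)$ with $\dim A=c-s$. Then there is a point $z\in W$ such that $\sum_{j\notin\supp z}p_j\le Cd^s$ for all $p\in W$.
\end{lemma}

\begin{proof}
Let $g$ be the centroid of $P$. Choose moves $u_1,\dots,u_s$ that form a basis of $\RR\cL$ modulo $A$, and write $g-y=a+\sum_i\xi_iu_i$ with $a\in A$. Put $M:=4cd$. By Dirichlet's theorem on simultaneous approximation, applied to the numbers $\xi_i/(4M^s)$, there are an integer $l$ with $1\le l\le M^s$ and integers $n_i$ such that $t:=l/(4M^s)$ satisfies $|t\xi_i-n_i|\le1/M$ for all $i$. The vector $w:=\sum_i(n_i-t\xi_i)u_i$ then has $|w|\le2ds/M\le\frac12$.

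Choose a basis $v_1,\dots,v_{c-s}\in\cL$ of $A$ with $v_j\ge-y/(4c)$, write $ta=\sum_j\theta_jv_j$, and set
\[
z:=y+\sum_in_iu_i+\sum_j\lceil\theta_j\rceil v_j
=(1-t)y+tg+w+\sum_j(\lceil\theta_j\rceil-\theta_j)v_j .
\]
Since $t\le\frac14$, we have $z\ge tg+w$. The coordinates of $z$ are integers that are at least $-\frac12$, so $z\in W$. Moreover,
\[
t\sum_{j\notin\supp z}g_j\le|w|\le\tfrac12 .
\]
By \eqref{eq:centroid} and $t\ge1/(4M^s)$, we get $\sum_{j\notin\supp z}p_j\le2(c+1)M^s$ for all $p\in W$.
\end{proof}

\subsection{Pieces of small dimension}

A \emph{circuit} of a subspace of $\RR^n$ is a nonzero vector in it with minimal support. Every vector $w$ in a subspace of dimension $r$ is a sum of at most $r$ circuits, each of whose nonzero coordinates has the same sign as the corresponding coordinate of $w$ \cite[Chapter 4]{Stu}. We use this as in the proximity theorem of Cook, Gerards, Schrijver and Tardos \cite{CGST}.

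\begin{lemma}\label{lem:adjacent}
Let $(y,A)$ and $(y',A')$ be pieces of $W$ containing points $q,q'\in W$, respectively, with $|q-q'|\le2d$. Put $r:=\dim A'$. Then $y'\le Cy+w$ for some $w\geq0$ with $|w|\le Cd^{r+1}$.
\end{lemma}

\begin{proof}
Choose a basis of $A'$ consisting of moves. By Cramer's rule, each circuit of $A'$ is proportional to a combination of these moves whose coefficients are, up to sign, $(r-1)\times(r-1)$ minors of the matrix they form. These minors are at most $(2d)^{r-1}$ in absolute value. We can therefore write
\[
y'-q'=\sum_i\lambda_ig_i,\qquad\lambda_i>0,\quad g_i\in\cL,\quad|g_i|\le r(2d)^r,
\]
with at most $r$ terms, where the signs in each $g_i$ agree with those in $y'-q'$. Since $y'\geq0$, we have $\lambda_ig_i^-\le q'$. Property (4) gives $q\le\kappa y$. Hence
\[
\lambda_i\,(g_i^-)_j\le\kappa y_j+2d\qquad\text{for all }j.
\]

Suppose that $\lambda_i\ge4\kappa Nd$. If $(g_i^-)_j\neq0$, then the left side is at least $4d$, so it is at most $2\kappa y_j$. Thus $y+\frac{\lambda_i}{2\kappa}g_i\ge0$. As $\lambda_i/(2\kappa)\ge N$, property (3) shows that $g_i\in A$. Property (4) then gives $y+\frac{\lambda_i}{2\kappa}g_i\le\kappa y$, so $\lambda_ig_i\le2\kappa^2y$.

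Each of the remaining terms has $|\lambda_ig_i|\le Cd^{r+1}$. Summing over $i$ and using $q'\le\kappa y+(q'-q)^+$ finishes the proof.
\end{proof}

We now combine the two cases.

\begin{proposition}\label{prop:core}
There is a number $\Theta=Cd^{\lceil c/2\rceil}$ such that every fiber $W$ contains a point $z$ with
\[
\sum_{j\notin\supp z}p_j\le\Theta\qquad\text{for all }p\in W.
\]
\end{proposition}

\begin{proof}
If some piece $(y,A)$ has $\dim A\ge\lfloor c/2\rfloor$, then Lemma~\ref{lem:large} applies with $s\le\lceil c/2\rceil$. So suppose that every piece has $\dim A\le\lfloor c/2\rfloor-1$.

Split $W$ into its congruence classes modulo $\kappa N\cL$, of which there are at most $(\kappa N)^c$. In each class choose a point $p$, and use Lemma~\ref{lem:cover} to choose a piece $(y,A)$ containing it. This piece contains the whole class. Indeed, if $p+\kappa Nv\in W$ with $v\in\cL$, then $\kappa Nv\ge-p\ge-\kappa y$, so $v\in A$ by property (3).

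Call two classes adjacent if they contain points that differ by a move. By Lemma~\ref{lem:moves}, any two classes are joined by a chain of adjacent classes, and we may take the chain to have at most $(\kappa N)^c$ members. Let $(z,A)$ be one of the chosen pieces. Applying Lemma~\ref{lem:adjacent} along these chains shows that every chosen piece $(y',A')$ satisfies $y'\le Cz+w$ for some $w\ge0$ with $|w|\le Cd^{\lfloor c/2\rfloor}$. Each $p\in W$ satisfies $p\le\kappa y'$ for one of these $y'$, so $\sum_{j\notin\supp z}p_j\le\kappa|w|$.
\end{proof}

\section{Syzygies of lattice ideals: Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We keep the notation of Section~\ref{sec:fibers}. For $F\subseteq\{1,\dots,n\}$, put
\[
W_F:=\{p\in W\mid F\subseteq\supp p\},
\]
and let $\sigma(F)$ be the number of maximal sets among the supports of the points of $W_F$. The next lemma is the parity argument used in \cite{PS} to bound the projective dimension of a lattice ideal.

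\begin{lemma}\label{lem:parity}
We have $\sigma(F)\le2^c$.
\end{lemma}

\begin{proof}
If $p,q\in W_F$ are congruent modulo $2\cL$, then $(p+q)/2$ lies in $W_F$ and has support $\supp p\cup\supp q$. So points with different maximal supports lie in different classes modulo $2\cL$.
\end{proof}

For disjoint sets $F,Z\subseteq\{1,\dots,n\}$, consider the simplicial complex
\[
\Delta(F,Z):=\{G\subseteq Z\mid W_{F\cup G}\ne\emptyset\}.
\]
It has no faces at all if $W_F=\emptyset$, and in that case its augmented chain complex is zero.

\begin{proposition}\label{prop:acyclic}
Suppose that $\sum_{j\in Z}p_j>\sigma(F)\,\Theta$ for all $p\in W_F$. Then the augmented chain complex of $\Delta(F,Z)$ is exact.
\end{proposition}

\begin{proof}
We use induction on $\sigma(F)$. If $\sigma(F)=0$, then $W_F=\emptyset$ and there is nothing to prove.

Otherwise, subtracting the indicator vector of $F$ from $W_F$ gives a fiber. Applying Proposition~\ref{prop:core} to this fiber, we find $z\in W_F$ with
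\begin{equation}\label{eq:loss}
\sum_{j\notin\supp z}p_j\le\Theta\qquad\text{for all }p\in W_F .
\end{equation}
This inequality persists if $\supp z$ is enlarged, so we may assume that $\supp z$ is maximal in $W_F$. Put $Z_0:=Z\setminus\supp z$ and $Z_1:=Z\cap\supp z$. Filter the augmented chain complex of $\Delta(F,Z)$ by the cardinality of $G\cap Z_0$. Up to shifts and signs, the associated graded complex is the direct sum, over $F'\subseteq Z_0$, of the augmented chain complexes of $\Delta(F\cup F',Z_1)$. It suffices to show that each summand is exact.

If $F'=\emptyset$, then $\Delta(F,Z_1)$ is the full simplex on $Z_1$. The set $Z_1$ is nonempty because $\sum_{j\in Z}z_j>0$, so this summand is exact.

If $F'\ne\emptyset$, then every maximal support in $W_{F\cup F'}$ is a maximal support in $W_F$ different from $\supp z$. Hence $\sigma(F\cup F')\le\sigma(F)-1$. By \eqref{eq:loss}, every $p\in W_{F\cup F'}$ satisfies
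\[
\sum_{j\in Z_1}p_j>(\sigma(F)-1)\,\Theta\ge\sigma(F\cup F')\,\Theta,
\]
and the inductive hypothesis applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $W$ be a fiber of degree greater than $2^c\Theta$. By Lemma~\ref{lem:parity}, we may apply Proposition~\ref{prop:acyclic} with $F=\emptyset$ and $Z=\{1,\dots,n\}$. It shows that $\Delta_W$ has no reduced homology. By Lemma~\ref{lem:betti}, we conclude that $t_i(I_\cL)\le2^c\Theta$ for all $i$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rho}]
The upper bound is Theorem~\ref{thm:upper}. For the lower bound, put $k:=\lfloor(c+1)/6\rfloor\geq1$ and $m:=\lfloor d/(130k)\rfloor$, where $d\ge260k$. Add to $I_{k,m}$ a total of $c-(6k-1)$ quadrics of the form $y_1y_2-y_3y_4$, each in four new variables. The result is a toric ideal of codimension $c$ generated in degree at most $d$. Its minimal free resolution is the tensor product of that of $I_{k,m}$ with a Koszul complex. Its regularity is therefore at least $m^{k+1}\ge(d/260k)^{k+1}$, and $k+1=\lfloor(c+7)/6\rfloor$.
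\end{proof}

\section{Future work}\label{sec:future}

Our results leave a gap between the two exponents in Corollary~\ref{cor:rho}. Each factor of $m$ in our construction costs six variables, one for each end of each side of the triangle, and we do not know whether fewer would do.

\begin{question}
What is the exact order of growth of $\rho_c(d)$ for fixed $c$? In particular, are $\rho_3(d)$ and $\rho_4(d)$ linear in $d$?
\end{question}

Theorem~\ref{thm:upper} shows that $\rho_3(d)$ and $\rho_4(d)$ are at most quadratic in $d$.

The ideals $I_{k,2}$ have regularity exponential in the number of variables, but our bound on the degrees of their generators grows with $k$. The quadratic ideals of Corollary~\ref{cor:quadrics} need many more variables.

\begin{question}
Can a toric ideal generated by quadrics have regularity exponential in the number of variables?
\end{question}

Finally, our examples do not address varieties with mild singularities.

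\begin{question}
Does subadditivity hold for the ideals of projectively normal toric varieties?
\end{question}

\end{document}
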